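\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ve}{\varepsilon}
\newcommand{\isoto}{\overset{\sim}{\to}}

\title[Principal minors and Reeder puzzles]
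{Real Galois cohomology, principal minors,\\ and Reeder puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected semisimple group over $\R$.
Borovoi and Evenor identified $H^1(\R,G)$ with the set of equivalence classes
in a generalized Reeder puzzle.

We give a direct proof, which is the same for inner and outer forms.
The labels in the puzzle are the signs of the principal minors of a cocycle,
and a move changes a label exactly when a certain binary Hermitian form is indefinite.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

All semisimple groups below are connected, and a complex algebraic group
is identified with its group of $\C$-points.
Let $G$ be a {\em simply connected} semisimple $\R$-group.
For $g\in G(\C)$ put $g^*=\bar g^{-1}$, so that $(gh)^*=h^*g^*$ and $g^{**}=g$.
A {\em cocycle} is an element $z\in G(\C)$ with $z^*=z$, and the Galois cohomology set $H^1(\R,G)$
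is the set of cocycles modulo the relation $z\sim gzg^*$ for $g\in G(\C)$.

\begin{question}\label{q}
How can one tell whether two cocycles are cohomologous?
\end{question}

Borovoi and Evenor \cite{BE} met this question when counting the connected components
of real homogeneous spaces. Their answer uses the following extension of a puzzle of Reeder \cite{Reeder}.

Let $D$ be the Dynkin diagram of $G$, with simple roots $\alpha_i$ for $i\in D$.
For a suitable choice of a maximal torus and a Borel subgroup, the real structure gives
an automorphism $\tau$ of $D$ with $\tau^2=1$, and a {\em coloring} $\bt=(t_i)$, $t_i\in\Z/2\Z$,
of the subdiagram $D^\tau$ of fixed vertices; see Construction \ref{con}.
Let $L(D^\tau)$ be the set of {\em labelings} $\ba=(a_i)_{i\in D^\tau}$, $a_i\in\Z/2\Z$.
For $i\in D^\tau$, the {\em move} $\M_i$ keeps the labels at all the other vertices and replaces $a_i$ by
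\begin{equation}\label{e:move}
a_i+\nu_i(\ba),\quad\text{where}\quad
\nu_i(\ba)=t_i+\sum_{k\in D^\tau}\langle\alpha_i,\alpha_k^\vee\rangle\,a_k\ \in\Z/2\Z.
\end{equation}
This is the rule of \cite{BE}, since $\langle\alpha_i,\alpha_k^\vee\rangle$ is odd precisely when
$k$ is a neighbor of $i$ other than a shorter root across a double edge.
For $i\notin D^\tau$ we let $\M_i$ be the identity.
The moves are involutions; let $\Cl(D^\tau,\bt)$ be the set of orbits of the group they generate.
The main theorem of \cite{BE} (Theorem 3.2 there for inner forms,
Theorem 4.6 and Proposition 4.7 for outer forms) says that the map
\begin{equation}\label{e:gamma}
\gamma\colon L(D^\tau)\to G(\C),\qquad \gamma(\ba)=\prod_{i\in D^\tau}\alpha_i^\vee(-1)^{a_i}
\end{equation}
induces a bijection
\[ \Cl(D^\tau,\bt)\isoto H^1(\R,G). \]
We prove this in Theorem \ref{thm}, together with a formula for the inverse map.

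Our method is best seen for $G=\SU(n+1)$, where a cocycle is a Hermitian matrix of determinant $1$.
After a change of basis its leading principal minors $\Delta_1,\dots,\Delta_n$ are nonzero.
Put $\Delta_0=\Delta_{n+1}=1$, and write $1$ at vertex $i$ if $\Delta_i<0$, and $0$ otherwise.
A unimodular change of the $i$-th and $(i+1)$-st basis vectors affects only $\Delta_i$.
The ratio $\Delta_i/\Delta_{i-1}$ is a value of a binary Hermitian form of determinant $\Delta_{i+1}/\Delta_{i-1}$,
so its sign can be reversed exactly when $\Delta_{i-1}\Delta_{i+1}<0$.
This is Reeder's move.
Every unimodular change of basis is a product of such elementary changes,
and after a small perturbation no minor vanishes at any step.
We show that this argument works for every $G$.

The proof in \cite{BE} starts from a theorem of Borovoi \cite{Bo88,Bo22},
which extends a theorem of Borel and Serre \cite{BS} on compact groups.
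It presents $H^1(\R,G)$ as a quotient of the cohomology of a fundamental torus
by a twisted action of a Weyl group.
Its proof uses the Jordan decomposition, centralizers of semisimple elements,
the classification of real tori, and the conjugacy of maximal compact tori,
which is deduced from the conjugacy of maximal compact subgroups.
The twisted action then has to be computed.
For outer forms one also needs generators of the fixed subgroup $W^\tau$ of the Weyl group,
a proof that some of them act trivially, and a separate treatment of type $\mathbf{A}_{2n}$.
Adams \cite{A} proves a variant of Borovoi's theorem, again from the conjugacy of compact tori,
and Adams and Ta\"{\i}bi \cite{AT} compare Galois cohomology with the cohomology of a Cartan involution.
The description by Kac labelings, due to Borovoi and Timashev \cite{BT}, is built on Borovoi's theorem.
The proof below uses none of these tools, and no result about compact Lie groups.
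It needs the facts on {\em complex} groups listed in Section \ref{sec:minors},
the identity theorem for analytic functions, and one product of $2\times2$ matrices.
On the other hand, we treat only simply connected groups, as in \cite{BE},
and we do not repeat the case-by-case solutions of the puzzles tabulated in \cite[Sections 7--15]{BE}.

Several ingredients are borrowed.
Reading a signature from leading minors is Jacobi's method, and the condition $\Delta_{i-1}\Delta_{i+1}<0$
is familiar from Gundelfinger's rule; see \cite[Chapter X]{Ga}.
The minors for an arbitrary group are those used by Fomin and Zelevinsky \cite{FZ}.
Triangular factorizations of elements with $z^*=z$ were studied by Pickrell \cite{Pi},
and signs of minors lead to transvections modulo $2$ in Zelevinsky's work \cite{Ze} on real double Bruhat cells.
The closest precedent for our strategy is the paper of Cupit-Foutou and Timashev \cite[Sections 2--3]{CT}.
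They find the real orbits of a {\em split} group in a spherical homogeneous space
by indexing the open Borel orbits by signs and joining them through minimal parabolic subgroups.
The group acting on cocycles is $G(\C)$ regarded as a real group, which is not split,
and we do not use their results.

Here is the plan of the paper.
Section \ref{sec:minors} recalls principal minors, and Section \ref{sec:real} defines $\tau$ and $\bt$.
The theorem is proved in Section \ref{sec:proof}.
In Section \ref{sec:forms} we restate it in the notation of \cite{BE},
and in Section \ref{sec:hom} we recover the application to homogeneous spaces.

\section{Principal minors of complex groups}\label{sec:minors}

This section concerns only $G_\C$.
Let $T$ be a maximal torus, and let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups
with unipotent radicals $U$ and $U^-$.
For $i\in D$ we have the simple root $\alpha_i$, the coroot $\alpha_i^\vee$, the fundamental weight $\omega_i$,
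and the subgroup $G_i$ generated by the root subgroups $U_{\pm\alpha_i}$.
We use the following textbook facts; see \cite[Sections 27--31]{Hu}.

\begin{enumerate}
\item[(F1)] Every $d\in T$ is uniquely a product $\prod_{j\in D}\alpha_j^\vee(c_j)$, and $c_j=\omega_j(d)$.
There is an isomorphism $\varphi_i\colon\SL_2(\C)\to G_i$ with $\varphi_i(\diag(c,c^{-1}))=\alpha_i^\vee(c)$,
taking the upper and lower unitriangular subgroups to $U_{\alpha_i}$ and $U_{-\alpha_i}$.
\item[(F2)] The group $G(\C)$ is connected and is generated by the subgroups $G_i$.
We have $U^-=U_i'\,U_{-\alpha_i}$, where $U_i'$ is a subgroup normalized by $G_i$
(the unipotent radical of the parabolic subgroup generated by $B^-$ and $G_i$).
\item[(F3)] (Bruhat decomposition.) $G(\C)=U^-NU$, where $N$ is the normalizer of $T$.
The three factors of an element of $U^-TU$ are unique.
\end{enumerate}

Put $J_c=\diag(1,c)$. Checking on unitriangular matrices, we see that
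\begin{equation}\label{e:torus}
d\,\varphi_i(m)\,d^{-1}=\varphi_i(J_c\,m\,J_c^{-1})\quad\text{for } d\in T,\ \ c=\alpha_i(d)^{-1}.
\end{equation}

Let $V_j$ be the irreducible module with highest weight $\omega_j$, and let $v_j$ be a highest weight vector.
Let $\ell_j$ be the linear form on $V_j$ that equals $1$ on $v_j$ and vanishes on the other weight spaces.
The {\em principal minors} of $g\in G(\C)$ are the numbers
\[ \Delta_j(g)=\ell_j(gv_j),\qquad j\in D. \]
We put $\Delta=\prod_{j\in D}\Delta_j$.

\begin{lemma}[well known, cf.\ \cite{FZ}]\label{l:minors}
Let $g\in G(\C)$.
\begin{enumerate}
\item[(a)] $\Delta_j(ugdv)=\Delta_j(g)\,\omega_j(d)$ for $u\in U^-$, $d\in T$, $v\in U$.
\item[(b)] $\Delta_j(hg)=\Delta_j(gh)=\Delta_j(g)$ for $h\in G_i$, $i\ne j$.
\item[(c)] $\Delta_i(\varphi_i(m))$ is the upper left entry of $m$.
\item[(d)] $\Delta(g)\neq0$ if and only if $g\in U^-TU$.
\end{enumerate}
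\end{lemma}

\begin{proof}
The form $\ell_j$ is a lowest weight vector of the dual module.
Thus $U^-$ fixes $\ell_j$ and $U$ fixes $v_j$, which gives (a).
Each of $v_j$, $\ell_j$ generates an irreducible $G_i$-module
of dimension $\langle\omega_j,\alpha_i^\vee\rangle+1$.
This module is trivial for $i\neq j$ and standard for $i=j$, which gives (b) and (c).
For (d), by (F3) and (a) we may assume that $g\in N$. Let $w$ be its class in $N/T$.
Then $gv_j$ has weight $w\omega_j$, so $\Delta(g)\ne0$ if and only if $w$ fixes every $\omega_j$, that is, $w=1$.
\end{proof}

\section{Colored diagrams of real groups}\label{sec:real}

We now bring in the antiholomorphic map $g\mapsto g^*$.

\begin{lemma}\label{l:generic}
Let $f\neq0$ be a holomorphic function on $G(\C)$, and let $z\in G(\C)$.
Then $f(gzg^*)\ne0$ for some $g\in G(\C)$.
\end{lemma}

\begin{proof}
The function $F(g,h)=f(gzh^*)$ is holomorphic in $g$ and antiholomorphic in $h$.
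If $x$ and $y$ are the coordinates of $g$ and $h$ in a holomorphic chart centered at $1$,
then $F=\sum c_{\lambda\mu}x^\lambda\bar y^\mu$ near $(1,1)$.
Suppose that $F(g,g)=0$ for all $g$.
Applying $\partial^\lambda\bar\partial^\mu$ at $x=0$ gives $c_{\lambda\mu}=0$ for all multi-indices $\lambda,\mu$.
Then $f(gz)=F(g,1)=0$ for $g$ near $1$.
Since $G(\C)$ is connected, $f=0$, a contradiction.
\end{proof}

We call a pair $(T,B)$ {\em admissible} if $\overline B=B^-$.
Then $T=B\cap\overline B$ is defined over $\R$.
The pairs used in \cite{BE} are admissible by construction, see Section \ref{sec:forms}.
The next corollary shows, without any classification of real forms, that no group is left out.

\begin{corollary}
The group $G$ has an admissible pair.
\end{corollary}

\begin{proof}
Start with any pair $(T,B)$, and choose $y\in G(\C)$ with $\overline{B^-}=yBy^{-1}$.
By Lemma \ref{l:generic} for $f(x)=\Delta(xy)$ and $z=1$, there is $g$ with $gg^*y\in uB$ for some $u\in U^-$.
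Put $B_1=g^{-1}B^-g$. Then
\[ gB_1g^{-1}=uB^-u^{-1},\qquad g\overline{B_1}g^{-1}=(gg^*y)B(gg^*y)^{-1}=uBu^{-1}. \]
Hence $B_1$ and $\overline{B_1}$ are opposite, and $(B_1\cap\overline{B_1},\,B_1)$ is admissible.
\end{proof}

\begin{construction}\label{con}
Fix an admissible pair $(T,B)$.
Complex conjugation acts on the root system and exchanges positive and negative roots.
It therefore takes $\alpha_i$ to $-\alpha_{\tau i}$ and $\alpha_i^\vee$ to $-\alpha_{\tau i}^\vee$,
where $\tau$ is an automorphism of $D$ with $\tau^2=1$. Thus
\begin{equation}\label{e:star}
U^*=U^-,\qquad G_i^*=G_{\tau i},\qquad \alpha_i^\vee(c)^*=\alpha_{\tau i}^\vee(\bar c).
\end{equation}
Let $i\in D^\tau$, and let $m^\dagger$ denote the conjugate transpose of a matrix $m$.
The holomorphic automorphism $m\mapsto\varphi_i^{-1}(\varphi_i(m^\dagger)^*)$ of $\SL_2(\C)$
fixes every diagonal matrix, so it is conjugation by $J_{\ve_i}$ for some $\ve_i\in\C^\times$:
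\begin{equation}\label{e:eps}
\varphi_i(m)^*=\varphi_i(J_{\ve_i}\,m^\dagger\,J_{\ve_i}^{-1}).
\end{equation}
Applying \eqref{e:eps} twice gives conjugation by $J_{\ve_i/\bar\ve_i}$, so $\ve_i$ is real.
We define the coloring $\bt$ of $D^\tau$ by
\[ (-1)^{t_i}=\operatorname{sign}\ve_i . \]
In other words, $t_i=0$ if $G_i\simeq\SU(2)$ over $\R$, and $t_i=1$ if $G_i\simeq\SU(1,1)$.
\end{construction}

\section{Reeder puzzles from principal minors}\label{sec:proof}

We keep the admissible pair $(T,B)$ and the triple $(D,\tau,\bt)$ of Construction \ref{con}.

We call a cocycle $z$ {\em generic} if $\Delta(z)\neq0$.
Then $z=udv$ with $u\in U^-$, $d\in T$, $v\in U$.
Comparing this with $z=z^*=v^*d^*u^*$, we get $v=u^*$ and $d^*=d$ from (F3).
By (F1), Lemma \ref{l:minors}(a) and \eqref{e:star}, this means that
\begin{equation}\label{e:LDL}
z=udu^*,\qquad d=\prod_{j\in D}\alpha_j^\vee(\Delta_j(z)),\qquad \Delta_{\tau j}(z)=\overline{\Delta_j(z)}.
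\end{equation}
In particular, $\Delta_i(z)$ is real for $i\in D^\tau$.
We define the {\em labeling $\bs(z)=(s_i)\in L(D^\tau)$ of $z$} by
\[ (-1)^{s_i}=\operatorname{sign}\Delta_i(z). \]
The element $\gamma(\ba)$ of \eqref{e:gamma} is a generic cocycle, and $\bs(\gamma(\ba))=\ba$.

\begin{lemma}\label{l:diag}
Every generic cocycle $z$ is cohomologous to $\gamma(\bs(z))$.
\end{lemma}

\begin{proof}
For $i\in D^\tau$ put $c_i=|\Delta_i(z)|^{1/2}$.
In each two-element orbit of $\tau$ choose one vertex $j$, and put $c_j=\Delta_j(z)$, $c_{\tau j}=1$.
Then $e=\prod_j\alpha_j^\vee(c_j)$ satisfies $ee^*=\prod_j\alpha_j^\vee(c_j\bar c_{\tau j})$,
and \eqref{e:LDL} becomes $z=(ue)\,\gamma(\bs(z))\,(ue)^*$.
\end{proof}

\begin{lemma}\label{l:move}
Let $z$ be a generic cocycle with labeling $\ba$, and let $i\in D$.
The labelings of the generic cocycles of the form $gzg^*$ with $g\in G_i$ are exactly $\ba$ and $\M_i\ba$.
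\end{lemma}

\begin{proof}
Since $g^*\in G_{\tau i}$, Lemma \ref{l:minors}(b) gives $\Delta_j(gzg^*)=\Delta_j(z)$ for $j\ne i,\tau i$.
This settles the case $i\notin D^\tau$.

Let $i\in D^\tau$; we need only compute $\Delta_i(gzg^*)$.
Write $z=udu^*$ as in \eqref{e:LDL}, and $u=u'y$ with $u'\in U_i'$, $y\in U_{-\alpha_i}$ as in (F2).
Then $gu=(gu'g^{-1})h$, where $gu'g^{-1}\in U^-$, and $h=gy$ runs over $G_i$ together with $g$.
Let $h=\varphi_i(m)$, let $(p,q)$ be the first row of $m$, and put $\kappa=\ve_i/\alpha_i(d)$.
By \eqref{e:torus} and \eqref{e:eps} we have $hdh^*=\varphi_i(mJ_\kappa m^\dagger J_\kappa^{-1})\,d$.
Hence, by Lemma \ref{l:minors}(a) and (c),
\begin{equation}\label{e:key}
\Delta_i(gzg^*)=\Delta_i(hdh^*)=\bigl(|p|^2+\kappa|q|^2\bigr)\,\Delta_i(z).
\end{equation}
Now
\[ \alpha_i(d)=\prod_{k\in D}\Delta_k(z)^{\langle\alpha_i,\alpha_k^\vee\rangle}. \]
If $k\neq\tau k$, the factors indexed by $k$ and $\tau k$ have equal exponents, because $\tau i=i$.
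By \eqref{e:LDL} they are complex conjugate, so their product is positive.
Therefore $\kappa$ is real, and its sign is $(-1)^{\nu_i(\ba)}$ with $\nu_i$ as in \eqref{e:move}.
The row $(p,q)$ is an arbitrary nonzero vector.
So the factor $|p|^2+\kappa|q|^2$ in \eqref{e:key} can always be made positive,
and it can be made negative if and only if $\nu_i(\ba)=1$, that is, if and only if $\M_i$ changes $a_i$.
\end{proof}

\begin{theorem}\label{thm}
Let $G$ be a simply connected semisimple $\R$-group, and let $(D,\tau,\bt)$ come from an admissible pair.
Then $\gamma$ induces a bijection of pointed sets
\[ \Cl(D^\tau,\bt)\isoto H^1(\R,G). \]
Every cohomology class contains a generic cocycle $z$,
and the inverse bijection takes it to the class of $\bs(z)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:move}, $\gamma(\ba)$ is cohomologous to a generic cocycle with labeling $\M_i\ba$,
and hence, by Lemma \ref{l:diag}, to $\gamma(\M_i\ba)$.
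So the map is well defined, and $\gamma(0)=1$.
By Lemma \ref{l:generic} for $f=\Delta$, every cohomology class contains a generic cocycle $z$.
By Lemma \ref{l:diag} it contains $\gamma(\bs(z))$, so the map is surjective.

For injectivity, we show that any two cohomologous generic cocycles $z$ and $z'=gzg^*$ have equivalent labelings.
By (F2) we can write $g=g_r\cdots g_1$ with $g_k\in G_{i_k}$.
For a point $\bh=(h_1,\dots,h_r)$ of the connected manifold $P=G_{i_1}\times\dots\times G_{i_r}$, define cocycles
\[ z_0(\bh)=z,\qquad z_k(\bh)=h_k\,z_{k-1}(\bh)\,h_k^*\quad(1\le k\le r). \]
The function $\bh\mapsto\prod_k\Delta(z_k(\bh))$ is real analytic on $P$.
It is nonzero at $(1,\dots,1)$, where every $z_k(\bh)$ equals $z$, and so it is nonzero on a dense subset of $P$.
Since $z_r(g_1,\dots,g_r)=z'$ is generic, we can choose $\bh$ in this subset
so close to $(g_1,\dots,g_r)$ that $\bs(z_r(\bh))=\bs(z')$.
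All the cocycles $z_k(\bh)$ are then generic.
By Lemma \ref{l:move}, consecutive terms of the sequence
\[ \bs(z)=\bs(z_0(\bh)),\quad \bs(z_1(\bh)),\quad\dots,\quad\bs(z_r(\bh))=\bs(z') \]
are equal or differ by one move.
\end{proof}

\section{Inner and outer forms}\label{sec:forms}

It remains to match our notation with that of \cite{BE}.
There one starts with a compact simply connected simple group $K$, a maximal torus $T$,
a Borel subgroup $B\supset T$ of $K_\C$, and an automorphism $\tau$ of $D$ with $\tau^2=1$.
The root vectors are chosen so that the complex conjugation $\rho$ of $K$ and the lift of $\tau$ to $K$ are given by
\[ \rho(\varphi_i(m))=\varphi_i(m^\dagger)^{-1},\qquad \tau(\varphi_i(m))=\varphi_{\tau i}(m). \]
One takes an element $t$ of the adjoint torus with $\alpha_i(t)=\pm1$ for $i\in D^\tau$
and $\alpha_j(t)=1$ for $j\notin D^\tau$.
The twisted group $G={}_{t\tau}K$ is $K_\C$ with the complex conjugation $\Inn(t)\circ\tau\circ\rho$.
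It is an inner form of $K$ if $\tau=1$, and an outer form otherwise.
In $G$ we have
\[ \varphi_i(m)^*=\Inn(t)\bigl(\varphi_{\tau i}(m^\dagger)\bigr). \]
Hence $(T,B)$ is admissible, and Construction \ref{con} returns the given $\tau$.
By \eqref{e:torus} we have $\ve_i=\alpha_i(t)$ for $i\in D^\tau$.
Thus $(-1)^{t_i}=\alpha_i(t)$, which is how the coloring is defined in \cite{BE}.

\begin{corollary}[{\cite[Theorems 3.2 and 4.6, Proposition 4.7]{BE}}]\label{c:BE}
Let $G={}_{t\tau}K$.
\begin{enumerate}
\item[(i)] If $\tau=1$, then $\gamma$ induces a bijection $\Cl(D,\bt)\isoto H^1(\R,{}_tK)$.
\item[(ii)] Let $G'={}_tK(D^\tau)$ be the $\R$-subgroup of $G$ generated by the $G_i$ with $i\in D^\tau$.
Then the map $H^1(\R,G')\to H^1(\R,G)$ is bijective.
\item[(iii)] The cocycles $\prod_{j\in D}\alpha_j^\vee(-1)^{a_j}$, where $(a_j)$ runs over
the $\tau$-invariant labelings of the whole of $D$, represent all classes in $H^1(\R,G)$.
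Two of them are cohomologous if and only if the restrictions of the labelings to $D^\tau$ are equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (i) is a case of Theorem \ref{thm}.

(ii) The group $G'$ is the derived group of a standard Levi subgroup, and its Dynkin diagram is $D^\tau$.
By (F1) its simple coroots form a basis of the cocharacter group of its maximal torus, so it is simply connected.
The pair $(T\cap G',B\cap G')$ is admissible.
It gives the trivial automorphism of $D^\tau$ and the same coloring $\bt$, because the subgroups $G_i$ are the same.
By Theorem \ref{thm}, the same cocycles $\gamma(\ba)$ identify both cohomology sets with $\Cl(D^\tau,\bt)$.
(If $D^\tau=\emptyset$, all three sets have one element.)

(iii) These cocycles include all the $\gamma(\ba)$.
Each of them is generic, and its labeling $\bs$ is the restriction of $(a_j)$ to $D^\tau$.
Now apply Theorem \ref{thm}.
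\end{proof}

\section{Components of real homogeneous spaces}\label{sec:hom}

Let $H\subset G$ be simply connected semisimple $\R$-groups, and put $X=G/H$.
Choose an admissible pair in each group; subscripts will show which group is meant.
Let $\Xi$ be a set of representatives of the equivalence classes in the puzzle of $H$.
For $\xi\in\Xi$, choose $g\in G(\C)$ such that $g\gamma_H(\xi)g^*$ is generic in $G$, and put
\[ \iota(\xi)=\bs_G\bigl(g\gamma_H(\xi)g^*\bigr). \]
If $T_H\subset T_G$, as in \cite[Section 16]{BE}, we may take $g=1$.
Then $\iota$ is found by expressing the simple coroots of $H$ through those of $G$ modulo $2$
and keeping the coefficients at the fixed vertices.

\begin{corollary}\label{c:hom}
The connected components of $X(\R)$ correspond bijectively to those $\xi\in\Xi$
for which $\iota(\xi)$ is equivalent to $0$ in the puzzle of $G$.
\end{corollary}

\begin{proof}
We use the same reduction as \cite{BE}.
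The orbits of $G(\R)$ in $X(\R)$ are open, since the orbit maps are submersions.
They are connected, since the group of real points of a simply connected semisimple group
is connected \cite[Corollary 4.7]{BoTi}.
Hence they are the connected components.
By \cite[I.5.4, Corollary 1 of Proposition 36]{Serre}, these orbits correspond bijectively
to the classes in $H^1(\R,H)$ that become neutral in $H^1(\R,G)$.
It remains to apply Theorem \ref{thm} to $H$ and to $G$.
\end{proof}

\begin{example}
Let $G=\Spin(4,1)$ and $H=\Spin(4)$, with a common maximal torus.
For $G$ we have $\tau=1$, a long simple root $\alpha_1$ with $t_1=0$, and a short simple root $\alpha_2$ with $t_2=1$.
Thus $\nu_1(\ba)=0$ and $\nu_2(\ba)=1+a_1$, and the class of $0$ is $\{(0,0),(0,1)\}$.
For $H=\SU(2)\times\SU(2)$ all moves are trivial, so $\Xi$ consists of all four labelings.
The simple coroots of $H$ are $\alpha_1^\vee$ and $\alpha_1^\vee+\alpha_2^\vee$,
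whence $\iota(b_1,b_2)=(b_1+b_2,\,b_2)$.
This is equivalent to $0$ exactly when $b_1=b_2$, and we find two components.
They are the two sheets of the hyperboloid $x_5^2-x_1^2-x_2^2-x_3^2-x_4^2=1$.
\end{example}

\end{document}
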